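\documentclass{amsproc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Absolute continuity]{A short proof of the characterization of
absolutely continuous convolutions of orbital measures in a classical
Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta and Hare determined which convolutions of orbital measures on a
classical, compact, simple Lie algebra are absolutely continuous, apart from
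one family of pairs in type $D_n$.

We give a short, self-contained proof of their theorem, with no induction on
the rank. A failure of absolute continuity forces a counting inequality on
each level of a grading of the root system. In all four types this reduces
the problem to the count that settles type $A_n$, together with one further
count, from which the remaining exceptions are read off. We also show that
the pairs left undecided are singular, as Gupta and Hare conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $\g$ is the Lie algebra of a compact, connected simple Lie group $G$.
Each adjoint orbit $O_X\subseteq\g$ carries a unique $G$-invariant
probability measure $\mu_X$, its orbital measure. Although $\mu_X$ is
singular, a convolution $\mu_{X_1}\ast\cdots\ast\mu_{X_L}$ can be absolutely
continuous. This happens exactly when $O_{X_1}+\cdots+O_{X_L}$ has non-empty
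interior.

Ragozin \cite{Ra} showed that $\dim\g$ non-trivial factors always suffice.
For powers of a single orbital measure in a classical Lie algebra, the sharp
exponent was found by Gupta, Hare and Seyfaddini \cite{GHS}. Wright \cite{Wr}
gave a sufficient condition for arbitrary tuples in terms of root counts, and
used it to solve the problem in type $A_n$.

Building on work of Graczyk and Sawyer on symmetric spaces, such as
\cite{GS}, Gupta and Hare \cite{GH} then treated all the classical types.
They proved that, outside a short list of exceptions, absolute continuity is
equivalent to one linear inequality in the eigenvalue multiplicities. Their
proof, the only one we know of in types $B_n$, $C_n$ and $D_n$, builds
spanning sets of tangent vectors by induction on the rank. It needs separate
constructions for the different Lie types and kinds of elements, a second
induction when $L\geq3$, and base cases that rest on \cite{GHS} and
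\cite{Wr}.

Here we return to Wright's approach and add one observation. If absolute
continuity fails, then a generic point of
$O_{X_1}\times\cdots\times O_{X_L}$ is centralized by some $Z\neq0$. Wright's
condition counts all the roots with $\alpha(Z)\neq0$ at once. A few lines of
linear algebra show that the same inequality holds on each level
$\{\alpha:\alpha(Z)=\nu\}$, $\nu\neq0$, separately. In a classical Lie
algebra we can arrange that the only positive levels are $1$ and $2$. On
level $1$ the count is the same in every type, and is the one made in
\cite{Wr} for type $A_n$. If level $1$ is empty, then level $2$ consists of
the roots $e_j+e_l$, which are easily counted. All ranks and all $L$ are
handled together.

The theorem in \cite{GH} leaves open the pairs of type $(SU(n),SU(n-1))$ in
$D_n$ for $n\geq6$. We prove that they are singular by writing down a
centralizing element. The corresponding statement for non-compact symmetric
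spaces of Cartan type III is in \cite{GH2}, and a related exception to
topological generation appears in \cite[Table~1]{BGG}. Neither is used here.

Section 2 fixes notation and Section 3 states the theorem. The singular
tuples are treated in Section 4. Section 5 contains the inequality for levels
and the two counts, and Section 6 combines them. Two consequences are noted
in Section 7.

\section{Notation and Background}

\subsection{Notation}

We realize the compact Lie algebras of types $A_n$, $B_n$, $C_n$, $D_n$ as
$su(n+1)$, $so(2n+1)$, $sp(n)$, $so(2n)$. Their elements are skew-Hermitian
$N\times N$ matrices, where $N=n+1$, $2n+1$, $2n$, $2n$ respectively. Let
$\ft$ be the standard maximal torus of $\g$.

In type $A_n$, an element of $\ft$ is a real vector $X=(x_1,\dots,x_N)$ with
sum zero, and its eigenvalues are $\sqrt{-1}\,x_j$. In the other types it is
a real vector $X=(x_1,\dots,x_n)$, and its eigenvalues are
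$\pm\sqrt{-1}\,x_j$, with one more $0$ in type $B_n$. The root system $\Phi$
consists of the $e_j-e_l$ ($j\neq l$) in type $A_n$. Otherwise it consists of
the $\pm e_j\pm e_l$ ($j\neq l$), together with $\pm e_j$ in type $B_n$ and
$\pm2e_j$ in type $C_n$. The Weyl group permutes coordinates. Outside type
$A_n$ it also changes signs, an even number of them in type $D_n$.

The orbit $O_X=\Ad(G)X$ meets $\ft$ in a single Weyl group orbit, and $\mu_X$
is the image of Haar measure under $g\mapsto\Ad(g)X$. For this and other
standard Lie theory, see \cite{Kn}.

\subsection{Annihilating roots and types}

For $X\in\ft$ put $\Phi_X=\{\alpha\in\Phi:\alpha(X)=0\}$. The centralizer of
$X$ in $\g_{\mathbb C}$ is spanned by $\ft$ and the root vectors of these
\emph{annihilating roots}. Write $d_X$ for the largest multiplicity of an
eigenvalue of $X$. In type $A_n$ put $S_X=d_X$.

In the other types, suppose that $J$ coordinates of $X$ vanish and that the
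non-zero values of $|x_j|$ occur $s_1,\dots,s_m$ times. Then $X$ has
\emph{type} $B_J\times SU(s_1)\times\cdots\times SU(s_m)$, or likewise with
$C_J$ or $D_J$. Factors without roots, such as $SU(1)$ and $D_1$, are
omitted. Put
\[
S_X=\max(2J,s_1,\dots,s_m).
\]
In types $C_n$ and $D_n$ we again have $S_X=d_X$. In type $B_n$ we call $X$
\emph{dominant $B$} if $S_X=2J$, and then $d_X=S_X+1$. Otherwise $X$ is
\emph{dominant $SU$}, and $d_X=S_X\leq n$.

For a tuple $(X_1,\dots,X_L)$ we abbreviate $S_{X_i}$ and $d_{X_i}$ to $S_i$
and $d_i$.

\section{Statement of the Main Result}

\subsection{Eligible and exceptional tuples}

Both notions are from \cite{GH}.

\begin{definition}
The tuple $(X_1,\dots,X_L)$ is \textbf{eligible} if $\sum S_i\leq(L-1)(n+1)$
in type $A_n$, or $\sum S_i\leq(L-1)2n$ in the other types.
\end{definition}

In types $A_n$, $C_n$ and $D_n$, eligibility is the condition
\begin{equation}\label{eq:d}
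\sum_{i=1}^L(N-d_i)\geq N.
\end{equation}
In type $B_n$ it reads $\sum(2n-S_i)\geq2n$, and we have
\begin{equation}\label{eq:B}
\sum_{i=1}^L(N-d_i)=\sum_{i=1}^L(2n-S_i)
+\#\{i:X_i\text{ is dominant }SU\}.
\end{equation}

In type $D_4$ let $\pi(X)=x_1x_2x_3x_4$, which is Weyl invariant.

\begin{definition}
A tuple is \textbf{exceptional} if, after reordering, it is one of these:
\begin{itemize}
\item[(E1)] a pair in $su(2m)$, $m\geq2$, each member having two eigenvalues
of multiplicity $m$;
\item[(E2)] a pair in $D_n$, with $X_1$ of type $SU(n)$ and $X_2$ of type
$SU(n)$ or $SU(n-1)$;
\item[(E3)] a pair in $D_4$, with $X_1$ of type $SU(4)$, $X_2$ of type
$SU(2)\times SU(2)$ or $D_2\times SU(2)$, and $\pi(X_1)\pi(X_2)\geq0$;
\item[(E4)] a triple in $D_4$, all of type $SU(4)$, with all $\pi(X_i)$ of
the same sign.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:sign}
In type $D_n$, reversing the last coordinate of every $X_i$ amounts to
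conjugating by an element of $O(2n)$. This has no effect on eligibility,
exceptionality or absolute continuity. So in (E3) and (E4) we may take
$X_1=(a,a,a,a)$, for which $\Phi_{X_1}=\{e_j-e_l\}$.

If $X$ has type $SU(4)$ or $SU(2)\times SU(2)$, then
$\Phi_X\subseteq\{e_j-e_l\}$ means that coordinates of equal modulus are
equal. An even number of sign changes achieves this exactly when $\pi(X)>0$.
Thus our sign conditions are the conditions on Weyl conjugacy of annihilating
roots used in \cite{GH}.
\end{remark}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\g$ have type $A_n$ $(n\geq1)$, $B_n$ $(n\geq2)$, $C_n$ $(n\geq3)$ or
$D_n$ $(n\geq4)$, and let $X_1,\dots,X_L\in\ft$ be non-zero, with $L\geq2$.

\textup{(i)} If the tuple is eligible and not exceptional, then
$\mu_{X_1}\ast\cdots\ast\mu_{X_L}$ is absolutely continuous and
$\sum O_{X_i}$ has non-empty interior.

\textup{(ii)} Otherwise $\sum O_{X_i}$ has Lebesgue measure zero, so the
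convolution is singular.
\end{theorem}

This is the main theorem of \cite{GH}, together with the case conjectured
there.

We start from a standard criterion (see \cite{Ra} and \cite[Prop.~2.1]{Wr}),
valid for any compact connected $G$. Put
$\mathcal O=O_{X_1}\times\cdots\times O_{X_L}$, and for
$Y=(Y_1,\dots,Y_L)\in\mathcal O$ let
\[
\fz(Y)=\{Z\in\g:[Z,Y_i]=0\text{ for all }i\}.
\]

\begin{proposition}\label{key}
If $\fz(Y)\neq0$ for all $Y\in\mathcal O$, then $\sum O_{X_i}$ has measure
zero. Otherwise $\fz(Y)=0$ for almost all $Y$, the convolution is absolutely
continuous, and $\sum O_{X_i}$ has non-empty interior.
\end{proposition}

\begin{proof}
The convolution is the image of the smooth measure
$\mu_{X_1}\times\cdots\times\mu_{X_L}$ under $F(Y)=\sum Y_i$. The
differential of $F$ at $Y$ has range $\sum[\g,Y_i]$, whose orthogonal
complement for an invariant inner product is $\fz(Y)$. Sard's theorem gives
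the first statement.

The critical points of $F$ are the zeros of the analytic function
$\det\sum\ad(Y_i)^2$ on the connected manifold $\mathcal O$. So if one point
is not critical, $F$ is a submersion off a closed null set. A submersion is
open and pulls null sets back to null sets.
\end{proof}

We call the tuple \emph{singular} in the first case and \emph{absolutely
continuous} in the second.

\section{Tuples That Are Singular}

This section proves Theorem \ref{main}(ii). The eigenvalue argument and the
use of triality follow \cite{GH}. Recall that a proper algebraic subset of
$\g$ has measure zero.

\subsection{Tuples that are not eligible}

\begin{lemma}\label{inelig}
A tuple that is not eligible is singular.
\end{lemma}

\begin{proof}
Choose an eigenvalue $\lambda_i$ of $X_i$ of multiplicity $d_i$. In type
$B_n$ take $\lambda_i=0$ if $X_i$ is dominant $B$, and $\lambda_i\neq0$ if it
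is dominant $SU$. With $\lambda=\sum\lambda_i$, every $M\in\sum O_{X_i}$
satisfies
\[
\rank(M-\lambda I)\leq\sum(N-d_i).
\]
In types $A_n$, $C_n$ and $D_n$ the right side is less than $N$, so $M$ lies
in the proper algebraic set $\det(M-\lambda I)=0$.

In type $B_n$ we have $\sum(2n-S_i)<2n$, so at most one $X_i$ is dominant
$SU$. If one is, then $\lambda\neq0$ and \eqref{eq:B} gives
$\det(M-\lambda I)=0$. If none is, then \eqref{eq:B} gives $\rank M<2n$.
Each condition defines a proper algebraic subset of $so(2n+1)$.
\end{proof}

\subsection{The exceptional tuples}

\begin{lemma}\label{excep}
Every exceptional tuple is singular.
\end{lemma}

\begin{proof}
Let $Y\in\mathcal O$.

(E1) The matrices $Y_1,Y_2$ have trace zero and scalar squares, so
$\tr\bigl((Y_1+Y_2)^3\bigr)=0$. The polynomial $\tr(M^3)$ does not vanish
identically on $su(N)$ when $N\geq3$.

(E2) From the normal form of a real skew-symmetric matrix we can write
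\[
Y_1=aP,\qquad Y_2=bQ+(c-b)QE.
\]
Here $a,b,c$ are real, $P$ and $Q$ are skew-symmetric with $P^2=Q^2=-I$, and
$E$ is the orthogonal projection onto a plane spanned by vectors $w$ and
$Qw$. We construct a non-zero $Z\in so(2n)$ commuting with $P$, $Q$ and $E$.

Let $\mathcal A$ be the real algebra generated by $P$ and $Q$. It is closed
under transposition. The symmetric matrix $H=PQ+QP$ commutes with $P$ and
$Q$, so $\mathcal A$ is spanned over $\mathbb R[H]$ by $I$ and the
skew-symmetric matrices $P$, $Q$, $PQ-QP$. Hence every symmetric element of
$\mathcal A$ is a polynomial in $H$, and commutes with the orthogonal matrix
$Q$. Applying this to $T^{t}T$ gives
\[
|TQw|=|Tw|\qquad(T\in\mathcal A).
\]
Thus $Z(Tw)=TQw$ is a well-defined isometry of $\mathcal Aw$. It commutes
with $\mathcal A$ and has square $-I$, so it is skew-symmetric. Extend $Z$ by
zero on the $\mathcal A$-invariant space $(\mathcal Aw)^\perp$. Since $Zw=Qw$
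and $ZQw=-w$, the skew-symmetric matrix $Z$ preserves the range of $E$, and
so commutes with $E$ as well. Therefore $\fz(Y)\neq0$.

(E3), (E4) By Remark \ref{rem:sign} we may assume that each member of type
$SU(4)$ has the form $(a,a,a,a)$, and that $X_2=(b,b,c,c)$ in (E3). The
isometry
\[
\tau=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1
\end{pmatrix}
\]
of $\ft$ permutes the roots of $D_4$, so it extends to an automorphism of
$so(8)$. It sends $(a,a,a,a)$ to $(2a,0,0,0)$, which has $S=6$, and
$(b,b,c,c)$ to $(b+c,b-c,0,0)$, which has $S=4$. As $6+4>8$ and $6+6+6>16$,
the image of our tuple is not eligible. It is singular by Lemma \ref{inelig},
and hence so is the original tuple.
\end{proof}

\section{Proving Absolute Continuity: the Main Ideas}

\subsection{General strategy}

The next proposition holds for any compact connected $G$. It refines the
count behind \cite[Thm.~1.3]{Wr}. The underlying principle, that a generic
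stabilizer acts trivially in the directions transverse to the orbit, is
classical; compare the index criterion of \cite{AVE}.

\begin{proposition}\label{levels}
Suppose $Y\in\mathcal O$ minimizes $\dim\fz(Y)$, and let
$Z\in\fz(Y)\cap\ft$. Put $R_\nu=\{\alpha\in\Phi:\alpha(Z)=\nu\}$. After each
$X_i$ is replaced by a suitable Weyl conjugate,
\[
\sum_{i=1}^L|R_\nu\setminus\Phi_{X_i}|\leq|R_\nu|
\qquad\text{for every }\nu\neq0.
\]
\end{proposition}

\begin{proof}
Fix $U_1,\dots,U_L\in\g$ and define linear maps $\Gamma_t:\g\to\g^L$ by
\[
\Gamma_t(V)=\bigl([V,\Ad(\exp tU_i)Y_i]\bigr)_{i=1}^L.
\]
The map $\Gamma=\Gamma_0$ does not depend on the $U_i$ and has kernel
$\fz(Y)$. By the choice of $Y$, $\rank\Gamma_t\leq\rank\Gamma$. Since
$[Z,Y_i]=0$,
\[
\lim_{t\to0}\Gamma_t(Z/t)=\bigl([Z,[U_i,Y_i]]\bigr)_i
=\bigl([[Z,U_i],Y_i]\bigr)_i.
\]
This vector lies in the range of $\Gamma$. For if not, and
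$\Gamma V_1,\dots,\Gamma V_r$ is a basis of that range, then
$\Gamma_tV_1,\dots,\Gamma_tV_r,\Gamma_t(Z/t)$ are independent for small
$t\neq0$, which is impossible. As the $U_i$ were arbitrary, the range of
$\Gamma$ contains $\bigoplus_i[[Z,\g],Y_i]$.

Now complexify, and let $\fm$ be the span of the root vectors of $R_\nu$.
This is an eigenspace of $\ad Z$ with non-zero eigenvalue, so $[Z,\fm]=\fm$
and $[\fm,Y_i]\subseteq\fm$. Because $\Gamma$ intertwines the diagonalizable
actions of $\ad Z$ on $\g_{\mathbb C}$ and $\g_{\mathbb C}^L$,
\[
\bigoplus_i[\fm,Y_i]\subseteq\Gamma(\g_{\mathbb C})\cap\fm^L=\Gamma(\fm).
\]
Hence $\sum\dim[\fm,Y_i]\leq\dim\fm=|R_\nu|$.

Finally, $Y_i$ lies in the centralizer of $Z$, which has $\ft$ as a maximal
torus. So some element of $G$ fixing $Z$ carries $Y_i$ into $\ft$, and we
take the image as the new $X_i$. That element preserves $\fm$, so
$\dim[\fm,Y_i]=\dim[\fm,X_i]=|R_\nu\setminus\Phi_{X_i}|$.
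\end{proof}

For a non-empty set of roots $R$, let $p_i(R)=|R\cap\Phi_{X_i}|/|R|$ be the
proportion of $R$ that annihilates $X_i$. The conclusion of the proposition
becomes
\begin{equation}\label{eq:p}
\sum_{i=1}^Lp_i(R_\nu)\geq L-1
\qquad(\nu\neq0,\ R_\nu\neq\emptyset).
\end{equation}

\subsection{Two counting lemmas}

The first lemma will be applied on level $1$. It is \cite[Lemma~3.2]{Wr},
where an inductive proof is credited to R.~Hoyer. It is also a form of
Milne's inequality \cite{Mi}.

\begin{lemma}\label{lists}
Suppose a list of $N$ numbers, in which no value occurs more than $d$ times,
is split into two non-empty parts. Among the pairs with one entry from each
part, the proportion whose entries agree is at most $d/N$. If equality holds,
then every value in the list occurs exactly $d$ times, and $d\geq2$.
\end{lemma}

\begin{proof}
Let the parts have lengths $u,v$ and contain the value $\lambda$ respectively
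$u_\lambda,v_\lambda$ times. Then
\[
N^2u_\lambda v_\lambda
=(u_\lambda+v_\lambda)(v^2u_\lambda+u^2v_\lambda)-(vu_\lambda-uv_\lambda)^2
\leq d\,(v^2u_\lambda+u^2v_\lambda).
\]
Summing over $\lambda$ gives $N^2\sum u_\lambda v_\lambda\leq dNuv$. Equality
forces $u_\lambda+v_\lambda=d$ for every $\lambda$ that occurs. It also
forces some pair to agree, so $d\geq2$.
\end{proof}

The second lemma will be applied on level $2$ in type $D_n$. We allow $n=2,3$
because this will be useful for type $B_n$.

\begin{lemma}\label{sums}
Let $(X_1,\dots,X_L)$, $L\geq2$, be an eligible tuple of non-zero elements of
the torus of $so(2n)$, $n\geq2$. Suppose that $\sum p_i(R)\geq L-1$ for
$R=\{e_j+e_l:j<l\}$. Then some $X_i$ has no zero coordinate, and if $n\geq4$
the tuple is exceptional.
\end{lemma}

\begin{proof}
If $X_i$ has type $D_J\times SU(s_1)\times\cdots\times SU(s_m)$, let
\[
h_i=\frac1n\Bigl(J(2J-2)+\sum_rs_r^2\Bigr).
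\]
This is the mean of the numbers $2J-2,s_1,\dots,s_m$ with weights
$J,s_1,\dots,s_m$. The number of pairs $j<l$ with $x_j+x_l=0$ is at most
$\binom J2+\sum s_r^2/4=nh_i/4$. Equality requires $X_i$ to be
\emph{balanced}, meaning that each value occurs among its coordinates as
often as its negative. Thus $p_i(R)\leq h_i/(2n-2)$. With
$\delta_i=2n-2-h_i$, the hypothesis gives
\begin{equation}\label{eq:delta}
\sum\delta_i\leq2n-2,\quad
\text{with equality only if every $X_i$ is balanced.}
\end{equation}

If $S_i>n$, then $S_i=2J$ and $s_r\leq n-J<J\leq2J-2$ for all $r$. As
$X_i\neq0$, this gives $h_i<S_i-2$. In any case $h_i\leq S_i$. Therefore
\[
\delta_i>2n-S_i\geq2\quad\text{if }S_i>n,\qquad
\delta_i\geq2n-S_i-2\geq n-2\quad\text{if }S_i\leq n.
\]
Suppose some index is of the first kind. If at most one is of the second
kind, eligibility gives $\sum\delta_i>\sum(2n-S_i)-2\geq2n-2$. If two or more
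are, then $\sum\delta_i>2+2(n-2)$. Both contradict \eqref{eq:delta}. Hence
every $X_i$ has $S_i\leq n$, and so $2J-2\leq n-2$ and $\delta_i\geq n-2$.

Reorder so that $h_1$ is largest. By \eqref{eq:delta}, $h_1\geq n-1$. Then
$X_1$ has $J=0$, since otherwise all $s_r\leq n-1$ and the mean $h_1$ is less
than $n-1$. This proves the first assertion.

Now let $n\geq4$. If $X_1$ had $m\geq2$, then all $s_r\leq n-1$ and some
$s_r\leq n/2$, again giving $h_1<n-1$. So $X_1$ has type $SU(n)$ and
$\delta_1=n-2$.

If $L\geq3$, then $L(n-2)\leq\sum\delta_i\leq2n-2$ forces $L=3$, $n=4$ and
equality throughout. Each $X_i$ has $h_i=4$ and is balanced, so it is a
permutation of some $(a,a,-a,-a)$. This is (E4).

If $L=2$, then $h_2\geq n-2$. If $X_2$ has some $s_r\geq n-1$, we have (E2).
Otherwise the numbers with positive weight in $h_2$ are at most $n-2$. So
they all equal $n-2$, and equality holds in \eqref{eq:delta}. As $s_1=n-2$,
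the other two coordinates contribute a number at most $2$, whence $n=4$.
Being balanced, $X_1$ and $X_2$ are permutations of $(a,a,-a,-a)$ and
$(b,-b,c,-c)$ with $b>c\geq0$. This is (E3).
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Lemmas \ref{inelig} and \ref{excep}. For part (i) we first prove
the following, in which $so(4)$ and $so(6)$ are also allowed.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose a singular tuple of non-zero elements
satisfies \eqref{eq:d}. If $\g$ is as in the theorem, the tuple is
exceptional. If $\g=so(2n)$, $n\geq2$, some $X_i$ has no zero coordinate.}
\smallskip

Choose $Y\in\mathcal O$ minimizing $\dim\fz(Y)$, and a non-zero
$Z_0\in\fz(Y)$. Conjugating $Y$ and $Z_0$ together, by $O(2n)$ in type $D_n$
(see Remark \ref{rem:sign}), we may assume that $Z_0\in\ft$ has
non-increasing coordinates, which are non-negative outside type $A_n$.
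Suppose the largest of them occurs $k$ times, and put
\[
Z=(\underbrace{1,\dots,1}_{k},0,\dots,0),
\]
subtracting $k/N$ from each coordinate in type $A_n$. Then
$\Phi_{Z_0}\subseteq\Phi_Z$, so $Z\in\fz(Y)$. By Proposition \ref{levels} we
may assume that \eqref{eq:p} holds for this $Z$. The positive levels are
\[
\begin{array}{c|l|l}
&\multicolumn{1}{c|}{R_1}&\multicolumn{1}{c}{R_2}\\ \hline
A_n&\{e_j-e_l:j\leq k<l\}&\emptyset\\
B_n&\{e_j\pm e_l:j\leq k<l\}\cup\{e_j:j\leq k\}&\{e_j+e_l:j<l\leq k\}\\
C_n&\{e_j\pm e_l:j\leq k<l\}&\{e_j+e_l:j\leq l\leq k\}\\
D_n&\{e_j\pm e_l:j\leq k<l\}&\{e_j+e_l:j<l\leq k\}
\end{array}
\]
The set $R_1$ is empty only when $k=n$ and the type is $C_n$ or $D_n$.

\smallskip
\emph{Case 1: $R_1\neq\emptyset$.} Split the $N$ eigenvalues of $X_i$ into
those that come from its first $k$ coordinates and the rest. Each root of
$R_1$ corresponds to one pair of eigenvalues from opposite parts in type
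$A_n$, and to two such pairs, negatives of each other, in the other types.
The root annihilates $X_i$ exactly when the paired eigenvalues agree. So
Lemma \ref{lists} gives $p_i(R_1)\leq d_i/N$. By \eqref{eq:p} and
\eqref{eq:d},
\[
L-1\leq\sum p_i(R_1)\leq\sum d_i/N\leq L-1.
\]
Equality holds throughout, so all eigenvalues of $X_i$ have multiplicity
$d_i\geq2$. As $X_i$ is not scalar, $d_i\leq N/2$. Therefore $L=2$, and both
$X_i$ have two eigenvalues of multiplicity $N/2\geq2$.

In type $A_n$ this is (E1). In type $B_n$ it is impossible, as $N$ is odd. In
types $C_n$ and $D_n$, both $X_i$ have type $SU(n)$. For $D_n$ this is (E2),
and no coordinate vanishes. For $C_n$, if $r$ of the first $k$ coordinates of
$X_i$ are positive, then
\[
|R_2\cap\Phi_{X_i}|=r(k-r)<k(k+1)/4=|R_2|/2,
\]
which contradicts \eqref{eq:p} for $\nu=2$.

\smallskip
\emph{Case 2: type $C_n$ and $k=n$.} If $X_i$ has type
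$C_J\times SU(s_1)\times\cdots\times SU(s_m)$, then
\[
4|R_2\cap\Phi_{X_i}|\leq2J(J+1)+\sum s_r^2\leq S_i(n+1),
\]
that is, $p_i(R_2)\leq d_i/N$. As in Case 1, equality must hold for all $i$.
Then $2J=s_1=S_i$, so $n\geq3S_i/2$ and $p_i(R_2)\leq1/3$. This contradicts
\eqref{eq:p}, as $L/3<L-1$.

\smallskip
\emph{Case 3: type $D_n$ and $k=n$.} This is Lemma \ref{sums}. The claim is
proved.

\smallskip
By the claim and Proposition \ref{key}, part (i) holds whenever \eqref{eq:d}
does. By \eqref{eq:B}, an eligible tuple can violate \eqref{eq:d} only in
type $B_n$ with every $X_i$ dominant $B$. In that case each $X_i$ has a zero
coordinate. Regard the $X_i$ as elements of $so(2n)\subseteq so(2n+1)$. They
have the same $S_i$ there, so they satisfy \eqref{eq:d} in $so(2n)$, and by
the claim they form an absolutely continuous tuple in $so(2n)$.

Hence, for almost every tuple $Y$ of $SO(2n)$-conjugates, the common
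centralizer in $so(2n)$ is zero and $\sum Y_i$ is invertible on
$\mathbb R^{2n}$. If
\[
\begin{pmatrix}V&w\\-w^{t}&0\end{pmatrix}\in so(2n+1)
\]
commutes with all the members of such a tuple, then $[V,Y_i]=0$ and $Y_iw=0$
for every $i$, so $V=0$ and $w=0$. Proposition \ref{key} completes the proof.
\end{proof}

\section{Applications}

Known results turn Theorem \ref{main} into two further characterizations, now
with no case left open.

\begin{corollary}
In the setting of Theorem \ref{main}, $\mu_{X_1}\ast\cdots\ast\mu_{X_L}$ has
a density in $L^2(\g)$ if and only if the tuple is eligible and not
exceptional.
\end{corollary}

\begin{proof}
Hare and He \cite{HH} proved that a convolution of orbital measures on $\g$
is either singular or in $L^2$.
\end{proof}

\begin{corollary}
In the same setting, assume that no $\alpha(X_i)$, $\alpha\in\Phi$, is a
non-zero integer multiple of $2\pi$. The product of the conjugacy classes of
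$\exp X_1,\dots,\exp X_L$ has non-empty interior in $G$ if and only if
$(X_1,\dots,X_L)$ is eligible and not exceptional.
\end{corollary}

\begin{proof}
By \cite[Prop.~2.2]{Wr}, the product has non-empty interior exactly when some
conjugates of the $\exp X_i$ have no common non-zero fixed vector in $\g$. By
assumption, the fixed space of $\Ad(\exp X_i)$ is the centralizer of $X_i$.
Now apply Proposition \ref{key} and Theorem \ref{main}.
\end{proof}

\end{document}
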